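\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\tr}{tr}

\title{Graph covers with few new eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Godsil, Levit and Silina proved that abelian covers with two new eigenvalues preserve walk regularity, and they determined when a cyclic cover of a strongly regular graph with two new eigenvalues is distance-regular. We extend both results to arbitrary covers. If the least distance between two vertices of a fiber is $\delta$, then a cover with at most $\delta$ new eigenvalues is walk regular exactly when its base is, and this is best possible for every $\delta\geq 3$. For a distance-regular base of any diameter, we bound the multiplicity of each large new eigenvalue, and we show that equality for one eigenvalue characterizes the distance-regular antipodal covers. The set of new eigenvalues, without multiplicities, recognizes these covers when the diameter is even and the index is prime, but not in general.
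\end{abstract}

\section{Introduction}
The signed hypercube in Huang's proof of the Sensitivity Conjecture \cite{HH} describes a double cover that Cohen and Tits \cite{CT} had found more than thirty years earlier. The spectrum of any cover contains the spectrum of its base, and we call the remaining eigenvalues \textbf{new}. The Cohen--Tits cover has only two distinct new eigenvalues. Godsil, Levit and Silina \cite{GLS} named such covers \textbf{2ev-covers} and asked how much regularity they inherit. They proved that an abelian 2ev-cover of a walk regular graph is walk regular. They also proved that a connected cyclic 2ev-cover of a complete graph is distance-regular, and that over a strongly regular graph this happens exactly when the sum of the two new eigenvalues is the number of triangles on an edge. They left open the case of non-abelian covers, and that of bases of larger diameter.

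We treat both problems with no assumption on the group of the cover. Suppose that $X$ is a connected $r$-fold cover of $Y$ with $m$ distinct new eigenvalues, and let the \textbf{fiber distance} $\delta$ be the least distance between two vertices in the same fiber. We show that if $m+t\leq\delta$, then $X$ is $t$-walk regular if and only if $Y$ is (Theorem \ref{walk}). Since $\delta\geq3$, every cover with at most three new eigenvalues preserves walk regularity. For each $\delta\geq 3$ we construct a cover with $\delta+1$ new eigenvalues which does not.

Our main result (Theorem \ref{main}) concerns a distance-regular base $Y$ with $n$ vertices and any diameter $d$. Let $k_i$ be the size of a sphere of radius $i$ in $Y$, let $w_i$ be the $i$th cosine polynomial, and let $\theta^*$ be the largest zero of $w_d$. We prove that a positive new eigenvalue $\theta\geq\theta^*$ has new multiplicity at most
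\[\frac{(r-1)n}{\sum_{i=0}^d k_iw_i(\theta)^2},\]
and that some such $\theta$ attains the bound if and only if $X$ is a distance-regular antipodal cover of $Y$. Nothing is assumed about the other new eigenvalues, not even their number. For $d=1$ and $d=2$ this recovers the distance-regular covers described in \cite{GLS}.

The criterion in \cite{GLS} does not mention multiplicities, so one may hope to do without them in general. We show that if $m\leq d$, then no new eigenvalue exceeds $\theta^*$, and that if $\theta^*$ does occur, then the cover factors through a distance-regular antipodal cover of diameter $2d$ (Theorem \ref{factor}). If $r$ is prime or $d\leq3$, then $X$ itself is distance-regular. An example with $r=4$ and $d=6$ shows that some such restriction is needed. Finally, we determine which 2ev-covers of arbitrary graphs are distance-regular (Theorem \ref{two}). Bases of diameter three and four occur, contrary to an expectation in \cite[Section 8]{GLS}, and bases of larger diameter do not.

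Walk regular graphs were introduced by Godsil and McKay \cite{GM}. For $t$-walk regularity, which interpolates between their notion and distance-regularity, see \cite{CDKP,DDFGG,DFG}. Reducing powers of the adjacency matrix modulo a polynomial of small degree is a standard device in that subject. Van Dam \cite{vD} used it for regular graphs with four eigenvalues, and our condition $m+t\leq\delta$ is analogous to the hypothesis of the Assmus--Mattson theorem \cite{AM}. Levit's thesis \cite{Lev} continues \cite{GLS} and relates the regularity of covers to their number of eigenvalues. We have seen only its abstract, so we claim no priority for the special cases of our results that concern just two or three new eigenvalues.

The structure of antipodal covers goes back to Gardiner \cite{AG}, and Godsil and Hensel \cite{GH} studied covers of complete graphs in depth. The spectrum alone does not recognize an antipodal distance-regular graph, as Hoffman's cospectral mate of the 4-cube shows \cite{Hof}. Fiol \cite{F1,F2} has given characterizations of these graphs and bounds on multiplicities, which involve all the distinct eigenvalues of the graph. Our bound uses one eigenvalue together with the covering map. For double covers of complete graphs it amounts to the relative bound for equiangular lines \cite{LS}. Its proof starts by replacing an eigenvector with its norms on the fibers, which is the idea of Kato's inequality for magnetic Laplacians \cite{DM}.

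\section{Structure of covering graphs}
All graphs are finite and simple, and $\partial$ denotes distance. A \textbf{covering map} $\gamma:X\to Y$ is a surjective homomorphism that maps the neighbors of each vertex $x$ bijectively to the neighbors of $\gamma(x)$. We say that $x$ lies \textbf{over} $\gamma(x)$, and the vertices over $u$ form the \textbf{fiber} of $u$. The fibers of adjacent vertices are joined by a perfect matching. So if $Y$ is connected, then all fibers have the same size $r$, called the \textbf{index}. The abelian covers of \cite{GLS} are those whose matchings can be taken from a regular abelian permutation group. Here the matchings are arbitrary.

Throughout, $X$ is a connected cover of $Y$ with index $r\geq2$. We write $n=|V(Y)|$, and we let $A$ and $B$ be the adjacency matrices of $X$ and $Y$. A shortest path between two vertices of a fiber projects to a closed walk without backtracking, which contains a cycle. Hence the fiber distance $\delta$ is at least the girth of $Y$, and in particular $\delta\geq3$.

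\begin{lemma}\label{lift}
Let $p$ be a polynomial, and let $x$ and $y$ lie over $u$ and $v$. Then
\[p(B)_{u,v}=\sum_{y'\in\gamma^{-1}(v)}p(A)_{x,y'}.\]
If $\deg p+\partial(x,y)<\delta$, then $p(B)_{u,v}=p(A)_{x,y}$.
\end{lemma}

\begin{proof}
Each walk starting at $u$ has a unique lift starting at $x$. This gives the first claim for monomials, and so for all $p$. Under the second hypothesis, every $y'\neq y$ over $v$ satisfies $\partial(x,y')\geq\delta-\partial(x,y)>\deg p$, and so contributes nothing to the sum.
\end{proof}

\section{New eigenvalues}
Let $W$ be the space of real vectors on $V(X)$ that sum to zero on every fiber, and let $\Pi$ be the orthogonal projection onto $W$. The space $W^\perp$ of vectors constant on fibers is invariant under $A$, which acts on it as $B$ does. Therefore $W$ is invariant too, and $A$ commutes with $\Pi$. The \textbf{new eigenvalues} are the eigenvalues of $A$ on $W$, and the \textbf{new multiplicity} $\mu(\theta)$ is the multiplicity of $\theta$ on $W$. As in \cite{GLS}, a new eigenvalue may also be an eigenvalue of $Y$. The new eigenvalues of a composite of two covering maps are those of the first together with those of the second.

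Let $m$ be the number of distinct new eigenvalues, and let $\psi$ be the monic polynomial of degree $m$ that vanishes on them. Then $\psi(A)\Pi=0$. By Lemma \ref{lift}, if $x$ and $y$ lie over $u$ and $v$, then
\begin{equation}\label{entry}
(p(A)\Pi)_{x,y}=p(A)_{x,y}-\frac1r\,p(B)_{u,v}
\end{equation}
for every polynomial $p$. We write $e_x$ for the characteristic vector of $x$.

\begin{lemma}\label{delta}
Columns of $\psi(A)$ indexed by the same fiber are equal, and $\delta\leq2m$. In particular $m\geq2$.
\end{lemma}

\begin{proof}
If $x$ and $x'$ share a fiber, then $e_x-e_{x'}\in W$, which gives the first claim. Suppose that $\partial(x,x')=\delta>2m$, and take $z$ at distance $m$ from $x$ on a shortest path to $x'$. Then $\psi(A)_{z,x}>0$ and $\psi(A)_{z,x'}=0$, a contradiction.
\end{proof}

\section{Covers of walk regular graphs}
A graph is \textbf{$t$-walk regular} if, among pairs of vertices at distance at most $t$, the number of walks of any given length between the two vertices depends only on their distance. Equivalently, the same holds for the entries of every polynomial in the adjacency matrix. The case $t=0$ is \textbf{walk regularity}.

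\begin{theorem}\label{walk}
Let $t\geq0$ and suppose that $m+t\leq\delta$. Then $X$ is $t$-walk regular if and only if $Y$ is $t$-walk regular.
\end{theorem}

\begin{proof}
By Lemma \ref{delta} we have $2t\leq2\delta-2m\leq\delta$. Let $x$ and $y$ lie over $u$ and $v$, with $\partial(x,y)=j\leq t$. If $\partial(u,v)<j$, then a shortest path from $u$ to $v$ lifts to a path from $x$ to some $y'\neq y$ over $v$, and $\partial(y,y')\leq2j-1<\delta$. This is impossible, so $\partial(u,v)=j$. Conversely, by lifting a shortest path we see that each pair at distance $j$ in $Y$ is the image of a pair at distance $j$ in $X$.

Let $p$ be a polynomial and let $q$ be its remainder modulo $\psi$. Then $p(A)\Pi=q(A)\Pi$. Since $\deg q+j\leq m-1+t<\delta$, Lemma \ref{lift} gives $q(A)_{x,y}=q(B)_{u,v}$. Hence, by \eqref{entry},
\[p(A)_{x,y}-\frac1r\,p(B)_{u,v}=\frac{r-1}{r}\,q(A)_{x,y}=\frac{r-1}{r}\,q(B)_{u,v}.\]
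If the entries involving $B$ depend only on $j$, then so does $p(A)_{x,y}$. If the entries involving $A$ depend only on $j$, then so does $p(B)_{u,v}$.
\end{proof}

The next corollary contains \cite[Theorem 5.1 and Corollary 5.2]{GLS} and answers the question about non-abelian covers in \cite[Section 8]{GLS}.

\begin{corollary}\label{three}
If $m$ is at most the girth of $Y$, and in particular if $m\leq3$, then $X$ is walk regular if and only if $Y$ is. If $m=2$, the same holds for $1$-walk regularity.\qed
\end{corollary}

In Section \ref{sharp} we show that, for $t=0$ and $t=1$, the hypothesis of Theorem \ref{walk} is best possible for every value of $\delta$.

\section{Covers of distance-regular graphs}
Until the end of Corollary \ref{set}, the graph $Y$ is distance-regular with diameter $d$ and valency $k$. Let $\Gamma_i(u)$ be the set of vertices at distance $i$ from $u$, and let $k_i$ be its size. A vertex of $\Gamma_i(u)$ has $c_i$, $a_i$ and $b_i$ neighbors in $\Gamma_{i-1}(u)$, $\Gamma_i(u)$ and $\Gamma_{i+1}(u)$ respectively, where $c_0=b_d=0$. The \textbf{cosine polynomials} $w_0,\dots,w_d$ are defined by $w_0=1$ and
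\begin{equation}\label{rec}
\xi\,w_i(\xi)=c_iw_{i-1}(\xi)+a_iw_i(\xi)+b_iw_{i+1}(\xi)\qquad(0\leq i<d).
\end{equation}
We call $X$ a \textbf{distance-regular antipodal cover} of $Y$ if $X$ is distance-regular, say with diameter $D$, and two distinct vertices are at distance $D$ exactly when they share a fiber. We use the following standard facts, from \cite[Sections 4.1 and 4.2]{BCN}.

\begin{enumerate}
\item[(F1)] The polynomial $w_i$ has degree $i$ and positive leading coefficient, and $k_iw_i(B)$ is the distance-$i$ matrix of $Y$. The zeros of $w_i$ are real and simple, and those of $w_{i-1}$ strictly interlace them.

\item[(F2)] A number $\theta$ is an eigenvalue of $Y$ exactly when \eqref{rec} also holds for $i=d$ at $\xi=\theta$. Its multiplicity is then $n/\sum_ik_iw_i(\theta)^2$ (Biggs's formula), and the projection onto its eigenspace is a positive multiple of the matrix with entries $w_{\partial(u,v)}(\theta)$. It is the second largest eigenvalue exactly when the sequence $(w_i(\theta))$ changes sign once.

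\item[(F3)] An antipodal distance-regular graph $X$ of diameter $D\geq3$ covers the graph $Y$ on its antipodal classes, and $Y$ is distance-regular with diameter $d=\lfloor D/2\rfloor$. Mark the parameters of $X$ with hats. For $i<d$ we have $\hat b_i=\hat c_{D-i}=b_i$ and $\hat c_i=\hat b_{D-i}=c_i$. If $D=2d$, then $\hat c_d=c_d/r$ and $\hat b_d=(r-1)\hat c_d$. If $D=2d+1$, then $\hat c_d=\hat b_{d+1}=c_d$ and $\hat b_d=(r-1)\hat c_{d+1}$. For $i<D/2$ we have $\hat k_i=k_i$ and $\hat k_{D-i}=(r-1)k_i$.
\end{enumerate}

Let $\theta^*$ be the largest zero of $w_d$, and put
\[N(\theta)=\sum_{i=0}^dk_iw_i(\theta)^2.\]
We have $\theta^*=0$ if $d=1$ and $\theta^*>0$ otherwise. By (F1), if $\theta\geq\theta^*$ then $w_i(\theta)>0$ for $i<d$, and $w_d(\theta)\geq0$ with equality only for $\theta=\theta^*$.

The following lemma says that an eigenvector for a large eigenvalue cannot be concentrated on one fiber, and it describes the extreme case.

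\begin{lemma}\label{key}
Let $\theta\geq\theta^*$ be positive, and write $w_i$ for $w_i(\theta)$. Let $f\neq0$ satisfy $Af=\theta f$, and let $F(v)$ be the Euclidean norm of the restriction of $f$ to the fiber of $v$. Then for each $u\in V(Y)$,
\[\|f\|^2\geq N(\theta)F(u)^2.\]
If equality holds, then $w_if(z)=w_jf(y)$ whenever $y\sim z$, with $y$ over $\Gamma_i(u)$, $z$ over $\Gamma_j(u)$ and $i<d$.
\end{lemma}

\begin{proof}
Let $f_v$ be the restriction of $f$ to the fiber of $v$. For $v'\sim v$, define a vector $f_{v,v'}$ on this same fiber by $f_{v,v'}(y)=f(z)$, where $z$ is the neighbor of $y$ over $v'$. Then $\|f_{v,v'}\|=F(v')$ and $\theta f_v=\sum_{v'\sim v}f_{v,v'}$. The triangle inequality gives
\begin{equation}\label{kato}
\theta F(v)\leq\sum_{v'\sim v}F(v').
\end{equation}
Let $F_i$ be the average of $F$ on $\Gamma_i(u)$. Averaging \eqref{kato} over $\Gamma_i(u)$ and using $k_ib_i=k_{i+1}c_{i+1}$, we obtain
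\[\theta F_i\leq c_iF_{i-1}+a_iF_i+b_iF_{i+1}.\]
For $i<d$, multiply this by $w_i>0$ and subtract $F_i$ times \eqref{rec}. The result is
\[b_i(w_iF_{i+1}-w_{i+1}F_i)\geq c_i(w_{i-1}F_i-w_iF_{i-1}).\]
Since $c_0=0$, induction shows that $w_iF_{i+1}\geq w_{i+1}F_i$ for all $i<d$. A second induction gives $F_i\geq w_iF(u)\geq0$ for all $i\leq d$. By the Cauchy--Schwarz inequality,
\[\|f\|^2=\sum_vF(v)^2\geq\sum_{i=0}^dk_iF_i^2\geq N(\theta)F(u)^2.\]

If equality holds, then $F(u)>0$ and $F(v)=w_iF(u)$ for all $v\in\Gamma_i(u)$ and all $i$. Let $v\in\Gamma_i(u)$ with $i<d$. By \eqref{rec}, the two sides of \eqref{kato} are equal and positive. So each $f_{v,v'}$ is a non-negative multiple of $f_v$. Comparing norms, we find that $f_{v,v'}=(w_j/w_i)f_v$ for $v'\in\Gamma_j(u)$.
\end{proof}

\begin{theorem}\label{main}
Let $X$ be a connected $r$-fold cover of a distance-regular graph $Y$ with $n$ vertices and diameter $d$, where $r\geq2$. For every positive $\theta\geq\theta^*$,
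\begin{equation}\label{bound}
\mu(\theta)\leq\frac{(r-1)n}{N(\theta)}.
\end{equation}
Equality holds for some such $\theta$ if and only if $X$ is a distance-regular antipodal cover of $Y$. In that case $\theta$ is the second largest eigenvalue of $X$, and $X$ has diameter $2d$ if $\theta=\theta^*$ and diameter $2d+1$ if $\theta>\theta^*$.
\end{theorem}

\begin{proof}
Write $N=N(\theta)$ and $w_i=w_i(\theta)$. Let $E$ be the orthogonal projection onto $\{f\in W:Af=\theta f\}$, and let $E^u$ be its principal submatrix on the fiber of $u$. Suppose that $h$ is a unit eigenvector of $E^u$ with eigenvalue $\eta>0$, and extend $h$ by zero to $V(X)$. The vector $f=Eh$ has $\|f\|^2=\eta$ and $F(u)=\eta$, so Lemma \ref{key} gives $\eta\leq1/N$. The all-ones vector is in the kernel of $E^u$, and therefore $\tr E^u\leq(r-1)/N$. Summing over $u$ proves \eqref{bound}.

Suppose that equality holds. Then $E^u=\frac1N(I-\frac1rJ)$ for every $u$, where $J$ is the all-ones matrix. Fix any vertex $x$, let $u=\gamma(x)$, and put $f=NEe_x$. On the fiber of $u$, this vector equals $1-\frac1r$ at $x$ and $-\frac1r$ elsewhere. Hence
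\[\|f\|^2=N^2E_{x,x}=N\Big(1-\frac1r\Big)=NF(u)^2,\]
and the second part of Lemma \ref{key} applies. By induction on $i$, on each fiber over $\Gamma_i(u)$ the vector $f$ equals $(1-\frac1r)w_i$ at one vertex and $-\frac1rw_i$ at the others. When $w_i>0$, let $\Delta_i$ and $\Delta_i'$ be the sets of vertices over $\Gamma_i(u)$ at which $f$ is positive and negative respectively. The lemma also shows that an edge whose ends have strictly opposite signs has both ends over $\Gamma_d(u)$. So the only neighbor counts not yet determined are those at vertices over $\Gamma_d(u)$.

First let $\theta=\theta^*$, so that $f$ vanishes over $\Gamma_d(u)$. If a vertex over $\Gamma_d(u)$ has $\beta$ neighbors in $\Delta_{d-1}$, then the eigenvalue equation at this vertex reads $0=(\beta-c_d/r)w_{d-1}$. Thus $\beta=c_d/r$. In this case we take the ordered partition
\[\Delta_0,\ \dots,\ \Delta_{d-1},\ \gamma^{-1}(\Gamma_d(u)),\ \Delta'_{d-1},\ \dots,\ \Delta'_0.\]

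Now let $\theta>\theta^*$, and define $\sigma$ by
\begin{equation}\label{robin}
\theta w_d=c_dw_{d-1}+(a_d-\sigma)w_d.
\end{equation}
Let $y$ lie over $\Gamma_d(u)$ and have $\beta$ neighbors in $\Delta_d$. Put $\epsilon=1$ if $y\in\Delta_d$ and $\epsilon=0$ if $y\in\Delta_d'$. The eigenvalue equation at $y$ reads
\[\theta\Big(\epsilon-\frac1r\Big)w_d=c_d\Big(\epsilon-\frac1r\Big)w_{d-1}+\Big(\beta-\frac{a_d}r\Big)w_d,\]
so $\beta=\sigma/r+\epsilon(a_d-\sigma)$. In this case we take the ordered partition
\[\Delta_0,\ \dots,\ \Delta_d,\ \Delta'_d,\ \dots,\ \Delta'_0.\]

In both cases the partition is equitable, its parameters do not depend on $x$, and every edge lies within a cell or joins consecutive cells. As $X$ is connected and $\Delta_0=\{x\}$, this is the distance partition with respect to $x$. Its last cell is the rest of the fiber containing $x$. Hence $X$ is a distance-regular antipodal cover with the stated diameter. The eigenvector $f$ is constant on the cells and changes sign once, so $\theta$ is the second largest eigenvalue of $X$ by (F2).

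Conversely, let $X$ be a distance-regular antipodal cover with diameter $D$. Then $D=\delta\geq3$ and (F3) applies. If $D=2d$, then $d\geq2$, and we take $\theta=\theta^*$. If $D=2d+1$, put $\sigma=r\hat c_{d+1}$. The polynomial $(\xi-a_d+\sigma)w_d(\xi)-c_dw_{d-1}(\xi)$ is negative at $\theta^*$ and positive for large $\xi$, so we may take $\theta>\theta^*$ satisfying \eqref{robin}. In both cases define
\[\hat w_i=w_i(\theta),\qquad \hat w_{D-i}=-\frac{w_i(\theta)}{r-1}\qquad(0\leq i\leq d).\]
This is consistent when $D=2d$, because then $w_d(\theta)=0$.

We check that $\theta\hat w_j=\hat c_j\hat w_{j-1}+\hat a_j\hat w_j+\hat b_j\hat w_{j+1}$ for $0\leq j\leq D$. For $j<d$ and $j>D-d$ this is \eqref{rec}. If $D=2d$ and $j=d$, it follows from $\hat b_d=(r-1)\hat c_d$. If $D=2d+1$, then $\hat a_d=a_d-(r-1)\hat c_{d+1}$ and $\hat a_{d+1}=a_d-\hat c_{d+1}$, and the equations for $j=d$ and $j=d+1$ both reduce to \eqref{robin}. By (F2) applied to $X$, the number $\theta$ is an eigenvalue of $X$ with multiplicity
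\[\frac{rn}{\sum_j\hat k_j\hat w_j^2}=\frac{rn}{N(\theta)+N(\theta)/(r-1)}=\frac{(r-1)n}{N(\theta)}.\]
Let $\hat E$ be the projection onto its eigenspace, and let $h$ be the characteristic vector of a fiber. Then $h^T\hat Eh$ is a multiple of $1+(r-1)\hat w_D=0$, so $\hat Eh=0$. Thus the whole eigenspace lies in $W$, and \eqref{bound} holds with equality.
\end{proof}

\textbf{Remark:} It follows that if an $r$-fold cover of $Y$ is cospectral with a distance-regular antipodal cover of $Y$, then it is such a cover itself. For $Y=K_n$ and $r=2$, the inequality \eqref{bound} says that a positive eigenvalue $\theta$ of a Seidel matrix has multiplicity at most $n(n-1)/(n-1+\theta^2)$, which is the relative bound.

\medskip
Next we ask what can be said without knowing any multiplicity. When $m\leq d$, the columns of the new spectral projections are supported over balls of radius $d-1$, and the Perron--Frobenius theorem becomes available.

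\begin{theorem}\label{factor}
Suppose that $m\leq d$. Then every new eigenvalue is at most $\theta^*$. If $\theta^*$ is a new eigenvalue, then $m=d$ and $\gamma$ is a composite of covering maps $X\to Z\to Y$, where $Z$ is a distance-regular antipodal cover of $Y$ with diameter $2d$. The index $s\geq2$ of $Z$ over $Y$ divides $r$, and
\[\mu(\theta^*)=\frac{(s-1)n}{N(\theta^*)}.\]
If in addition $r$ is prime or $d\leq\delta$, then $X=Z$.
\end{theorem}

\begin{proof}
By Lemma \ref{delta} we have $d\geq2$. For $u\in V(Y)$, let $U_u$ be the subgraph of $X$ induced by the vertices over the ball of radius $d-1$ about $u$. Define $g_u(y)=w_i(\theta^*)$ for $y$ over $\Gamma_i(u)$. This vector is positive on $U_u$ and zero elsewhere, and by \eqref{rec} it restricts to an eigenvector of $U_u$ with eigenvalue $\theta^*$. By the Perron--Frobenius theorem, $\theta^*$ is the largest eigenvalue of $U_u$, and each eigenvector for $\theta^*$ is a multiple of $g_u$ on every component.

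Let $\theta$ be the largest new eigenvalue, and let $E$ be the projection onto its eigenspace in $W$. Then $E=p(A)\Pi$, where $p$ has degree $m-1$, satisfies $p(\theta)=1$, and vanishes at the other new eigenvalues. If $x$ lies over $u$, then \eqref{entry} shows that $Ee_x$ is supported on $U_u$. So $Ee_x$ is either zero or an eigenvector of $U_u$ with eigenvalue $\theta$. Since $E\neq0$, we conclude that $\theta\leq\theta^*$.

Now assume that $\theta=\theta^*$, and write $N=N(\theta^*)$. Each component of $U_u$ covers the ball below it, so it meets all the fibers over this ball in the same positive number of vertices. Let $C_x$ be the component of $U_{\gamma(x)}$ containing $x$, and let $\ell_x$ be this number for $C_x$.

\textbf{Claim.} For every vertex $x$, with $u=\gamma(x)$,
\begin{equation}\label{claim}
p(A)_{y,x}=\begin{cases}g_u(y)/(N\ell_x)&\text{if }y\in C_x,\\0&\text{otherwise.}\end{cases}
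\end{equation}

\textbf{Proof of Claim.} A walk of length at most $d-1$ from $x$ stays in $C_x$, so $p(A)e_x$ is supported on $C_x$. First choose $x$ with $Ee_x\neq0$. This vector lies in $W$, so it is not a multiple of $g_u$, and hence $U_u$ has a component other than $C_x$. For $y$ in such a component, \eqref{entry} gives $E_{y,x}=-\frac1rp(B)_{\gamma(y),u}$. Therefore there is a constant $\kappa$ such that $p(B)_{v,u}=\kappa w_i(\theta^*)$ for all $v\in\Gamma_i(u)$ and $i<d$. Expanding $p$ in the polynomials $k_iw_i$ and using (F1), we obtain
\[p(\xi)=\kappa\sum_{i=0}^{d-1}k_iw_i(\theta^*)w_i(\xi).\]
Since $p(\theta^*)=1$, we have $\kappa=1/N$. In particular $\deg p=d-1$, so $m=d$. Also $p(B)_{u,v}=w_{\partial(u,v)}(\theta^*)/N$ for all vertices $u$ and $v$.

Now let $x$ be arbitrary. By \eqref{entry} we have $p(A)e_x=Ee_x+g_u/(rN)$, which is a multiple of $g_u$ on $C_x$. By Lemma \ref{lift} its entries on the fiber of $u$ sum to $1/N$. This determines the multiple and proves the claim.

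Since $p(A)$ is symmetric, \eqref{claim} shows that $y\in C_x$ if and only if $x\in C_y$, and that in this case $\ell_x=\ell_y$. This applies to adjacent vertices, because $d\geq2$. As $X$ is connected, $\ell_x$ is a constant $\ell$.

Call the sets $C_x\cap\gamma^{-1}(\gamma(x))$ blocks. They partition each fiber into $s=r/\ell$ sets of size $\ell$. Let $x$ and $x'$ share a block, and let $y\sim x$ and $y'\sim x'$ lie over the same vertex $v$. Then $y$ and $y'$ are in $C_x$, so $x$ is in both $C_y$ and $C_{y'}$. These are components of the same graph $U_v$, so they coincide, and $y$ and $y'$ share a block. Thus the matchings between fibers carry blocks to blocks. The graph $Z$ on the blocks, in which two blocks are adjacent if an edge joins them, is therefore covered by $X$ and is a connected $s$-fold cover of $Y$.

By \eqref{entry} and \eqref{claim},
\[\mu(\theta^*)=\tr E=rn\Big(\frac1{N\ell}-\frac1{Nr}\Big)=\frac{(s-1)n}{N},\]
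and so $s\geq2$. The same equations show that $Ee_x=Ee_{x'}$ when $x$ and $x'$ share a block. Hence the vectors in the image of $E$ are constant on blocks, and they descend to eigenvectors of $Z$ that sum to zero on its fibers. So $Z$ attains the bound \eqref{bound} at $\theta^*$, and Theorem \ref{main} shows that $Z$ is a distance-regular antipodal cover with diameter $2d$.

If $r$ is prime, then $s=r$. If $d\leq\delta$, then Lemma \ref{lift} gives $p(A)_{x,x}=p(B)_{u,u}=1/N$, so $\ell=1$. In either case $X=Z$.
\end{proof}

\begin{corollary}\label{set}
Let $d\geq2$. If $X$ is a distance-regular antipodal cover of $Y$ with diameter $2d$, then its new eigenvalues are precisely the zeros of $w_d$. The converse holds if $r$ is prime or $d\leq\delta$, and in particular if $d\leq3$.
\end{corollary}

\begin{proof}
Let $X$ be such a cover. By (F3), $w_d$ is also the $d$th cosine polynomial of $X$, so $w_d(A)$ is a multiple of the distance-$d$ matrix of $X$. The proof of Theorem \ref{main} shows that the vertices at distance $d$ from any vertex form a union of fibers. Hence $w_d(A)\Pi=0$, and every new eigenvalue is a zero of $w_d$. All $d$ zeros occur, since $m\geq\delta/2=d$. The converse follows from Theorem \ref{factor}.
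\end{proof}

The polynomial $w_2$ is a multiple of $\xi^2-a_1\xi-k$, so for $d=2$ this is the criterion of \cite[Theorem 6.3]{GLS}. We finish with 2ev-covers of an arbitrary base. Here we assume neither that $Y$ is distance-regular nor that the fibers are antipodal classes.

\begin{theorem}\label{two}
Let $X$ be a connected 2ev-cover of a graph $Y$, with new eigenvalues $\theta>\tau$. Then $X$ is distance-regular if and only if one of the following holds.
\begin{enumerate}
\item[(a)] $Y$ is complete.
\item[(b)] $Y$ is strongly regular with diameter two, and $a_1=\theta+\tau$.
\item[(c)] $Y$ is an antipodal distance-regular graph with diameter three or four, whose new eigenvalues over its antipodal quotient are $\theta$ and $\tau$.
\end{enumerate}
In cases (a) and (b), $X$ is a distance-regular antipodal cover of $Y$, with diameter three and four respectively.
\end{theorem}

\begin{proof}
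In either direction $Y$ is regular, say with valency $k$. By \eqref{entry}, the matrices $\Pi$, $A\Pi$ and $A^2\Pi$ have traces $(r-1)n$, $0$ and $k(r-1)n$. It follows that $\theta\tau=-k$, so $\theta>0$, and that
\[\mu(\theta)=\frac{(r-1)n}{1+\theta^2/k}.\]
In case (a) we have $d=1$, and in case (b) we have $d=2$ and $\theta=\theta^*$. Both give $N(\theta)=1+\theta^2/k$, so Theorem \ref{main} applies. In case (c), $X$ is a 2ev-cover of the antipodal quotient of $Y$. This quotient satisfies (a) or (b), by (F3) and Corollary \ref{set}. So $X$ is distance-regular in all three cases.

Conversely, let $X$ be distance-regular, with diameter $D\geq\delta\geq3$. The $(x,y)$-entry of $\psi(A)=A^2-(\theta+\tau)A-kI$ is a number $\pi_i$ that depends only on $i=\partial(x,y)$. Here $\pi_0=0$, $\pi_2>0$, and $\pi_i=0$ for $i\geq3$. Call $x$ and $x'$ equivalent if they index equal columns of $\psi(A)$. This depends only on $\partial(x,x')$, since $\|\psi(A)(e_x-e_{x'})\|^2$ does.

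Suppose that vertices at distance $j>0$ are equivalent. We compare entries along a shortest path of length $D$. The case $j=1$ gives $\pi_2=\pi_3$, the case $j=2$ gives $\pi_2=\pi_0$, and the case $j\geq5$ gives $\pi_2=\pi_{j-2}$. All of these are false. If $j=3$, then $\pi_1=\pi_2>0$. Then $D=3$, since otherwise $\pi_1=\pi_4=0$. If $j=4$, then $\pi_1=\pi_3=0$, so two vertices $x$ and $x'$ at distance four have the same vertices at distance two. Every neighbor of $x'$ is adjacent to one of these vertices, and so is within distance three of $x$. Hence $D=4$.

By Lemma \ref{delta}, vertices in the same fiber are equivalent. We conclude that $D\in\{3,4\}$, and that distinct vertices are equivalent exactly when they are at distance $D$. So $X$ is antipodal. Let $Y_0$ be its antipodal quotient. Since $\psi(A)$ annihilates the vectors that sum to zero on every antipodal class, $X$ is a 2ev-cover of $Y_0$ with new eigenvalues $\theta$ and $\tau$. By (F3) and Corollary \ref{set}, the graph $Y_0$ satisfies (a) or (b).

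Each fiber of $\gamma$ lies in an antipodal class, so the map $X\to Y_0$ induces a covering map $Y\to Y_0$. If its index is one, we are done. Otherwise its new eigenvalues are among $\theta$ and $\tau$, and both occur by Lemma \ref{delta}. The first paragraph then shows that $Y$ satisfies (c).
\end{proof}

\section{Examples}
The examples below show the limits of our results. We use the fact that a $\pm1$ signing of a graph defines a double cover whose new eigenvalues are the eigenvalues of the signed adjacency matrix \cite{BL}. If the graph is connected and $k$-regular, and $k$ is not among these eigenvalues, then the cover is connected.

\subsection{One new eigenvalue too many}\label{sharp}
Let $k$ be even, and let $\omega_\ell(j)$ be the number of walks of length $\ell$ between two vertices at distance $j$ in the hypercube $Q_k$. Thus $\omega_\ell(\ell)>0$, while $\omega_\ell(j)=0$ for $j>\ell$. Suppose that $G$ is a group of automorphisms of $Q_k$ whose non-identity elements move every vertex a distance of at least three. Then $Q_k$ covers the graph $Q_k/G$ on the orbits, and the number of walks of length $\ell$ from $Gx$ to $Gy$ is
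\[\sum_{h\in G}\omega_\ell(\partial(x,hy)).\]

Let $c$ be the map that complements all coordinates. It commutes with every automorphism, and $\partial(x,cy)=k-\partial(x,y)$. For a suitable involution $g$, we consider the double cover
\[X=Q_k/\langle g\rangle\ \longrightarrow\ Y=Q_k/\langle g,c\rangle.\]
An eigenvector in $W$ lifts to an eigenvector $f$ of $Q_k$ with $f\circ c=-f$. Its eigenvalue is therefore $k-2j$ with $j$ odd, and so $m\leq k/2$. Fix any integer $s\geq3$.

For $t=0$, let $k=2s+2$, and let $g$ exchange the first two coordinates and complement the next $s$. Then $\partial(x,gx)$ is $s$ if $x_1=x_2$ and $s+2$ otherwise. In either case
\[\{\partial(x,gx),\ \partial(x,cgx)\}=\{s,s+2\}.\]
So $Y$ is walk regular and $\delta=s$. Some vertices of $X$ lie on $\omega_s(0)+\omega_s(s)$ closed walks of length $s$, and the others on $\omega_s(0)$. Hence $X$ is not walk regular. We have $m\leq s+1$, so Theorem \ref{walk} forces $m=\delta+1$. The case $s=3$ shows that four new eigenvalues need not preserve walk regularity.

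For $t=1$, let $k=2s$, and let $g$ complement the first $s$ coordinates. Then $\partial(x,gx)=\partial(x,cgx)=s$ for all $x$, so $\delta=s$. For adjacent $x$ and $y$ we have
\[\{\partial(x,gy),\ \partial(x,cgy)\}=\{s-1,s+1\},\]
so $Y$ is $1$-walk regular. Both values of $\partial(x,gy)$ occur, and counting walks of length $s-1$ shows that $X$ is not $1$-walk regular. We have $m\leq s$, so Theorem \ref{walk} forces $m+t=\delta+1$.

\subsection{A distance-regular 2ev-cover of the 4-cube}
Huang's signing $H$ of $Q_4$ satisfies $H^2=4I$ \cite{HH}, so it gives a cover with new eigenvalues $\pm2$. These are also the new eigenvalues of $Q_4$ over its antipodal quotient $K_{4,4}$. By Theorem \ref{two}(c), this 2ev-cover is distance-regular, although its base has diameter four.

\subsection{A 4-fold cover of the folded 12-cube}\label{twelve}
Let $Y$ be the folded $12$-cube, which has diameter six. The cube $Q_{12}$ is a distance-regular antipodal cover of $Y$. Its new eigenvalues are $\pm2,\pm6,\pm10$, so these are the zeros of $w_6$. View $Q_{12}$ as the Cartesian product of three copies of $Q_4$, and let $X$ be its double cover with signed adjacency matrix
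\[H\otimes I\otimes I+I\otimes H\otimes I+I\otimes I\otimes H.\]
This matrix has eigenvalues $\pm2$ and $\pm6$. Hence $X$ is a connected $4$-fold cover of $Y$ whose new eigenvalues are again precisely the zeros of $w_6$.

A $4$-cycle inside one factor has sign $-1$, while a $4$-cycle using two factors has sign $+1$. So some pairs at distance two in $X$ have one common neighbor and others have two, and $X$ is not distance-regular. Thus the converse in Corollary \ref{set} fails without its extra hypothesis, and the intermediate cover in Theorem \ref{factor} cannot be avoided.

\subsection{Signed Johnson graphs}\label{johnson}
Fallat, Gupta, Herman and Parenteau \cite{FGHP} showed that every Johnson graph has a signing with two eigenvalues. For $J(2s,s)$, such a signing is the matrix, in the standard basis of $\bigwedge^s\mathbb{R}^{2s}$, of the map
\[z_1\wedge\dots\wedge z_s\ \mapsto\ \sum_{i=1}^s z_1\wedge\dots\wedge(J-I)z_i\wedge\dots\wedge z_s.\]
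Its eigenvalues are sums of $s$ of the $2s$ eigenvalues of $J-I$, and so they are $\pm s$. The graph $J(2s,s)$ is antipodal with diameter $s$, and for $s\geq3$ its new eigenvalues over its antipodal quotient are the numbers $(s-j)^2-j$ with $j$ odd and $1\leq j\leq s$ \cite[Section 9.1]{BCN}.

For $s=3$ these numbers are $\pm3$, and we obtain an instance of Theorem \ref{two}(c) with a base of diameter three. For $s=21$ they include $21$ and $-21$, at $j=15$ and $j=21$. So the double cover of $J(42,21)$ is a $4$-fold cover of the folded Johnson graph, with the same set of new eigenvalues as $J(42,21)$ itself. By Theorem \ref{two} it is not distance-regular. Thus the set of new eigenvalues does not recognize distance-regular antipodal covers of odd diameter either.

\section{Further questions}
Theorem \ref{main} characterizes distance-regular antipodal covers in every diameter, and Theorem \ref{walk} gives the exact threshold for walk regularity in terms of the fiber distance. We have not settled the following refinements.
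\begin{itemize}
\item The converse in Corollary \ref{set} holds for every index when $d\leq3$, and Section \ref{twelve} shows that it fails for $d=6$. Does it hold for $d=4$ and $d=5$?

\item Is there an analogue of Theorem \ref{factor} for diameter $2d+1$? In particular, does the set of new eigenvalues recognize these covers when the index is prime? Our argument does not apply, because the relevant eigenvectors are no longer supported over a proper ball.

\item For which $t\geq2$ is the hypothesis $m+t\leq\delta$ of Theorem \ref{walk} best possible?
\end{itemize}

\end{document}
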